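\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cL}{{\mathcal{L}}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pos}{pos}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Green functions and Hecke algebras modulo a prime]{Green functions
and Hecke algebras modulo a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hartley and Turull reduced the degree-divisibility property of the
Glauberman correspondence to a congruence for the Green functions of finite
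groups of Lie type, which Geck then proved using character sheaves. We give
a short proof of this congruence, starting from the definition of the Green
functions. Modulo a prime~$r$, the two values to be compared are the traces
of a single matrix and of its $r$-th power. The argument needs only the
trace formula and Iwahori's relations, and it covers all types at once,
including the Suzuki and Ree groups.
\end{abstract}

\maketitle

\section{Introduction} \label{sec0}

The subject of this note is a congruence between character values of groups
of Lie type, whose interest lies in a question about arbitrary finite groups.
Suppose that a finite solvable group $S$ acts on a finite group $\Gamma$, with
$\gcd(|S|,|\Gamma|)=1$. To each $S$-invariant $\theta\in\Irr(\Gamma)$,
Glauberman \cite{Glau} attaches a character $\theta^*\in\Irr(C_\Gamma(S))$.
The two degrees are related as follows.

\medskip
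\noindent {\bf Glauberman degree-divisibility}. \textit{For every
$S$-invariant $\theta\in\Irr(\Gamma)$, the degree $\theta(1)$ is a multiple
of $\theta^*(1)$.}
\medskip

Hartley and Turull \cite[Theorem~A]{HaTu} derived this from the
classification of finite simple groups and one further hypothesis, which we
now state. Let $G$ be a connected reductive group over $k=\overline{\F}_p$,
and let $F$ be an endomorphism of $G$ having a Frobenius map among its powers.
For an $F$-stable maximal torus $T$, write $R_{T,F}$ for the Deligne--Lusztig
virtual character of $G^F$ attached to the trivial character of $T^F$. It is
integer-valued, and its restriction to the unipotent elements is, by
definition, the Green function $Q_{T,F}$; see \cite[4.1]{DeLu}.

\medskip
\noindent {\bf Congruence Condition} (\cite[6.9, 6.10]{HaTu}). \textit{If
$r$ is a prime with $r\nmid |G^{F^r}|$, then every $F$-stable maximal torus
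$T$ and every unipotent $u\in G^F$ satisfy}
\[ Q_{T,F}(u)\equiv Q_{T,F^r}(u) \bmod r.\]

\medskip
The first general proof is due to Geck \cite{Ge20}. It uses the
Lusztig--Shoji description of Green functions by character sheaves, the
Springer correspondence, the Lusztig--Shoji algorithm and case-by-case
information on unipotent classes. For the types ${^3\!D}_4$, ${^2\!B}_2$,
${^2\!G}_2$, ${^2\!F}_4$ it refers to \cite{HaTu}.

A second approach, for Frobenius maps $F$, goes through restriction of
scalars. Building on Digne \cite{Dig}, Cotner \cite[Theorem~1.2]{Cot} showed
that Lusztig induction commutes with the Glauberman correspondence (with
signs) for large~$r$, and Geck \cite[Prop.~3.3]{Ge26} deduced the congruence
for such~$r$. In fact, the extension of $R_{T,F^r}$ to
$G^{F^r}\rtimes\langle F\rangle$ constructed in \cite[Lemmas~2.2, 2.3]{Cot}
yields it for all $r\nmid|G^F|$. That construction uses the Digne--Michel
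character formula for disconnected groups \cite{DM94}, and so the fixed point
theorem \cite[3.2]{DeLu}. It also compares the inductions defined by two
different Borel subgroups of $G\times\dots\times G$.

Our proof uses none of these tools. It gives the following statement, in
which $g$ need not be unipotent and $r$ may divide the order of the group.

\begin{thm} \label{main}
Let $T\subseteq G$ be an $F$-stable maximal torus and $r\neq p$ a prime. Then
\[ R_{T,F}(g)\equiv R_{T,F^r}(g)\bmod r\qquad\mbox{for all $g\in G^F$}.\]
\end{thm}

Here is the idea. Modulo $r$, a value of $R_{T,F}$ is the number of points
of a twisted Deligne--Lusztig variety over a suitable large field $\F_{q^m}$.
This number is the trace of a matrix $M$, the product of a Hecke operator and
the permutation matrix of~$F$. If $q^m\equiv1\bmod r$, then the Hecke
operators multiply modulo $r$ like the elements of the Weyl group. As a
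result, $M^r$ plays the same role for $F^r$ as $M$ does for $F$, and it
remains to note that $\Tr(M^r)\equiv\Tr(M)\bmod r$.

The ingredients are classical. Counting points of Deligne--Lusztig varieties
by traces of Hecke operators is a basic device in the theory of Shintani
descent; see Lusztig \cite[Chap.~2]{L1}, Digne--Michel \cite{DM85} and
\cite[Prop.~3.3.7]{DMR}. There one passes to the Weyl group by formally
setting $m=0$. We replace this step by a congruence, using the familiar
periodicity of point counts modulo a prime (cf.\ Serre \cite{Se}). The
congruence for sums of $r$-th powers is applied to Frobenius eigenvalues in
\cite[Lemma~2.1]{Cot} and in the proof of \cite[Prop.~4.1]{Ge26}. Our
contribution is to apply it to the matrix~$M$.

Section~\ref{sec1} recalls the definition of $R_{T,F}$ and the facts that we
quote. Section~\ref{sec2} contains the two point counts, and
Section~\ref{sec3} combines them. The reduction of degree-divisibility to the
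Congruence Condition is used as it stands in \cite{HaTu}, just as in
\cite{Ge20}.

\section{Green functions and Deligne--Lusztig varieties} \label{sec1}

Choose an $F$-stable Borel subgroup $B_0$ and an $F$-stable maximal torus
$T_0\subseteq B_0$. Let $W=N_G(T_0)/T_0$, with length function $l$, and let
$\gamma$ be the automorphism of $W$ induced by~$F$. Fix a power $F_0$ of $F$
which is the Frobenius map of an $\F_q$-structure on $G$ for which $T_0$ is
split. Then $F_0$ acts trivially on~$W$.

\subsection{Relative positions} \label{sub21}

Let $\cB=G/B_0$. The \emph{relative position} $\pos(x,y)\in W$ of $x=aB_0$
and $y=bB_0$ is the unique $v\in W$ with $a^{-1}b\in B_0vB_0$. It is
invariant under the diagonal action of~$G$. The map $F$ acts bijectively on
$\cB$, and
\begin{equation}\label{equiv}
\pos(F(x),F(y))=\gamma(\pos(x,y))\qquad\mbox{for $x,y\in\cB$}.
\end{equation}
We need two standard consequences of the Bruhat decomposition (cf.\
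\cite[1.2]{DeLu}). Let $s\in W$ be a simple reflection.
\begin{itemize}
\item[(B1)] If $l(sv)>l(v)$, then the number of $y\in\cB$ with $\pos(x,y)=s$
and $\pos(y,z)=v$ is $1$ when $\pos(x,z)=sv$, and $0$ otherwise.
\item[(B2)] The condition $\pos(x,y)\in\{1,s\}$ is an equivalence relation on
$\cB$. Its classes are projective lines, and a class which meets
$\cB(\F_{q^m})$ has exactly $q^m+1$ points in $\cB(\F_{q^m})$.
\end{itemize}

\subsection{Lefschetz numbers} \label{sub22}

Let $X$ be a quasi-projective variety over $k$ with a Frobenius map $F_0$,
and let $g$ be an automorphism of $X$ of finite order which commutes
with~$F_0$. For a prime $\ell\neq p$, put
\[ \cL(g,X):=\sum_i(-1)^i\Tr\bigl(g^*,H^i_c(X,\Q_\ell)\bigr).\]
We quote the following facts; see \cite[Prop.~3.3 and its proof]{DeLu} for
(L1), (L2) and \cite{SGA} for (L3).
\begin{itemize}
\item[(L1)] $\cL(g,X)$ is an integer which does not depend on $\ell$.
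\item[(L2)] For $m\geq1$, the map $gF_0^m$ is again a Frobenius map, so
Grothendieck's trace formula gives
\[ |X^{gF_0^m}|=\sum_i(-1)^i\Tr\bigl((gF_0^m)^*,H^i_c(X,\Q_\ell)\bigr).\]
\item[(L3)] The $\Z_\ell$-module $\bigoplus_iH^i_c(X,\Z_\ell)$ is finitely
generated, and $F_0^*$ acts on it invertibly.
\end{itemize}
By (L1) we have $\cL(g,X)=\cL(g^{-1},X)$, so it will not matter whether a
group acts on cohomology from the left or from the right.

\subsection{The varieties $X_n$} \label{sub23}

Let $T$ be an $F$-stable maximal torus, and write $T=aT_0a^{-1}$ with
$a\in G$. Then $\dot w:=a^{-1}F(a)$ normalises $T_0$; let $w$ be its image
in~$W$. For $n\geq1$ we have
$a^{-1}F^n(a)=\dot w\,F(\dot w)\cdots F^{n-1}(\dot w)$. Hence, with respect
to $F^n$, the torus $T$ is the twist of $T_0$ by
\[ w_n:=w\,\gamma(w)\cdots\gamma^{n-1}(w).\]
The corresponding Deligne--Lusztig variety is the locally closed subset
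\[ X_n:=\{x\in\cB\mid \pos(x,F^n(x))=w_n\}\]
of $\cB$. The group $G^{F^n}$ acts on it, and the construction of the
Deligne--Lusztig characters gives
\begin{equation}\label{def}
R_{T,F^n}(g)=\cL(g,X_n)\qquad\mbox{for $g\in G^{F^n}$};
\end{equation}
see \cite[\S 1 and \S 11]{DeLu} or \cite[\S 7.7]{C2}. Since $F_0$ commutes
with $F$ and preserves relative positions, it restricts to a Frobenius map on
every $X_n$. It commutes with the action of $G^F$, so \S\ref{sub22} applies
to $X_n$ and any $g\in G^F$.

\section{Counting fixed points} \label{sec2}

The first count replaces a Lefschetz number by the size of a finite set.

\begin{lem} \label{period}
Let $X,F_0,g$ be as in \S\ref{sub22}, and let $r\neq p$ be a prime. There is
an integer $N\geq1$ such that
\[ \cL(g,X)\equiv |X^{gF_0^m}|\bmod r\qquad
\mbox{for all positive multiples $m$ of $N$}.\]
\end{lem}

\begin{proof}
By (L1) we may take $\ell=r$. The traces in \S\ref{sub22} can be computed on
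the lattices $L_i:=H^i_c(X,\Z_r)/\mbox{torsion}$. By (L3), $F_0^*$ is an
automorphism of the finite group $\bigoplus_iL_i/rL_i$; let $N$ be its order.
If $N$ divides $m$, then $(gF_0^m)^*$ and $g^*$ agree on each $L_i/rL_i$, so
their traces on $L_i$ agree modulo~$r$. Now use (L2).
\end{proof}

For the second count, fix $g\in G^F$ and $m\geq1$, and set
\[ \Delta:=\{x\in\cB\mid gF_0^m(x)=x\}.\]
The Lang--Steinberg theorem provides $h\in G$ with $h^{-1}F_0^m(h)=g$. Then
$F_0^m(hx)=hgF_0^m(x)$ for all $x\in\cB$. So $x\mapsto hx$ is a bijection
from $\Delta$ onto $\cB(\F_{q^m})$ which preserves relative positions. In
particular, $\Delta$ is finite. For $v\in W$, let $A_v$ be the integer matrix
with rows and columns indexed by $\Delta$ and with entries
\[ A_v(x,y):=\left\{\begin{array}{cl}1&\mbox{if $\pos(x,y)=v$},\\
0&\mbox{otherwise}.\end{array}\right.\]
Thus $A_1=I$ is the identity matrix. The next lemma is a well-known
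consequence of Iwahori's relations \cite{Iw}; we include the proof.

\begin{lem} \label{hecke}
We have $A_vA_{v'}\equiv A_{vv'}\bmod (q^m-1)$ for all $v,v'\in W$.
\end{lem}

\begin{proof}
By the bijection above, we may assume that $\Delta=\cB(\F_{q^m})$. Let $s$ be
a simple reflection. If $x,z\in\Delta$, then the point $y$ in (B1) is
$F_0^m$-stable whenever it exists, because it is unique. Hence
\[ A_sA_v=A_{sv}\qquad\mbox{if $l(sv)>l(v)$}.\]
By (B2) we have $(I+A_s)^2=(q^m+1)(I+A_s)$, that is,
\[ A_s^2=I+(q^m-1)(I+A_s)\equiv I\bmod(q^m-1).\]
If $l(sv)<l(v)$, it follows that $A_sA_v=A_s^2A_{sv}\equiv A_{sv}$. So
$A_sA_v\equiv A_{sv}$ holds for all $s$ and $v$. The lemma follows by
induction on the length of the left factor.
\end{proof}

Since $F(g)=g$, the bijection $F$ of $\cB$ commutes with $gF_0^m$ and hence
permutes $\Delta$. Let $P$ be its permutation matrix, so that $P(x,y)=1$
exactly when $x=F(y)$. With $w$ as in \S\ref{sub23}, we define
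\[ M:=A_wP.\]

\begin{prop} \label{count}
For every $n\geq1$, we have
\[ |X_n^{gF_0^m}|\equiv\Tr(M^n)\bmod(q^m-1).\]
\end{prop}

\begin{proof}
By \eqref{equiv} we have $PA_v=A_{\gamma(v)}P$ for all $v\in W$. Together
with Lemma~\ref{hecke}, this gives
\[ M^n=A_wA_{\gamma(w)}\cdots A_{\gamma^{n-1}(w)}P^n\equiv A_{w_n}P^n
\bmod(q^m-1).\]
The diagonal entry of $A_{w_n}P^n$ at $x\in\Delta$ is $A_{w_n}(x,F^n(x))$,
which is $1$ if $x\in X_n$ and $0$ otherwise. So the trace of $A_{w_n}P^n$ is
$|X_n\cap\Delta|=|X_n^{gF_0^m}|$.
\end{proof}

\textit{In this way, the powers of one matrix count points on all the
varieties $X_n$.}

\begin{exmp} \label{sl2}
Let $G=\mathrm{SL}_2$, let $F=F_0$ be the standard Frobenius map over $\F_q$,
let $T$ be non-split and $g=1$. Then $w=s$ and
$\Delta=\mathbb{P}^1(\F_{q^m})$. We have $A_s=J-I$, where all entries of $J$
are~$1$, and $A_s^2=I+(q^m-1)J$. The trace of $M$ is the number $q^m-q$ of
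points of $\Delta$ moved by~$F$. Modulo $q^m-1$, this is $1-q=Q_{T,F}(1)$.
\end{exmp}

\section{Proof of the Congruence Condition} \label{sec3}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $g\in G^F$. Choose $m\geq1$ divisible by $r-1$ and by the two integers
$N$ which Lemma~\ref{period} attaches to $(X_1,g)$ and $(X_r,g)$. Then $r$
divides $q^m-1$, since $r\neq p$. Let $M$ be the matrix defined in
Section~\ref{sec2} for this $g$ and~$m$. By \eqref{def}, Lemma~\ref{period}
and Proposition~\ref{count}, we obtain
\begin{equation}\label{key}
R_{T,F^n}(g)\equiv|X_n^{gF_0^m}|\equiv\Tr(M^n)\bmod r
\qquad\mbox{for $n\in\{1,r\}$}.
\end{equation}
Let $\lambda_1,\ldots,\lambda_d\in\overline{\F}_r$ be the eigenvalues of $M$
modulo~$r$, with multiplicities. Their sum lies in $\F_r$, so
$\sum_j\lambda_j^r=(\sum_j\lambda_j)^r=\sum_j\lambda_j$. Thus
$\Tr(M^r)\equiv\Tr(M)\bmod r$, and the theorem follows from \eqref{key}.
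\end{proof}

Now let $r$ be a prime with $r\nmid|G^{F^r}|$ and let $u\in G^F$ be
unipotent. If $r\neq p$, the required congruence is Theorem~\ref{main} with
$g=u$. If $r=p$, then $G$ is a torus, since otherwise $p$ divides $|G^{F^r}|$
by the order formula \cite[\S 2.9]{C2}. In that case $\cB$ is a point and
both Green functions take the value~$1$. This proves the Congruence
Condition, and Glauberman degree-divisibility follows by
\cite[Theorem~A]{HaTu}. \qed

\begin{rem} \label{powers}
The same proof shows that, for $r\neq p$, $e\geq1$ and $g\in G^F$,
\[ R_{T,F^{r^e}}(g)\equiv R_{T,F^{r^{e-1}}}(g)\bmod r^e.\]
Indeed, Lemma~\ref{period} holds modulo $r^e$ if one uses $L_i/r^eL_i$, and
we can arrange that $r^e$ divides $q^m-1$. So, for suitable $m$, \eqref{key}
holds modulo $r^e$ for $n\in\{r^{e-1},r^e\}$. Now $M$ is the adjacency matrix
of a directed graph on $\Delta$, and $\Tr(M^n)$ counts its closed walks of
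length~$n$. The cyclic group of order $r^e$ acts by rotation on the closed
walks of length $r^e$. The walks with non-trivial stabiliser are the $r$-fold
repetitions of closed walks of length $r^{e-1}$. Hence
$\Tr(M^{r^e})\equiv\Tr(M^{r^{e-1}})\bmod r^e$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{C2}
R. W. Carter, \textit{Finite groups of Lie type: Conjugacy classes and
complex characters}. Wiley, New York, 1985.

\bibitem{Cot}
S. Cotner, \textit{Base change and the Mackey formula in Deligne--Lusztig
theory}. Preprint (2026), arXiv:2609.22331.

\bibitem{SGA}
P. Deligne, \textit{Cohomologie \'etale} (SGA $4\frac12$). Lecture Notes in
Math. 569, Springer, Berlin, 1977.

\bibitem{DeLu}
P. Deligne and G. Lusztig, \textit{Representations of reductive groups over
finite fields}. Ann. of Math. {\bf 103} (1976), 103--161.

\bibitem{Dig}
F. Digne, \textit{Descente de Shintani et restriction des scalaires}.
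J. London Math. Soc. {\bf 59} (1999), 867--880.

\bibitem{DM85}
F. Digne and J. Michel, \textit{Fonctions $L$ des vari\'et\'es de
Deligne--Lusztig et descente de Shintani}. M\'em. Soc. Math. France {\bf 20}
(1985).

\bibitem{DM94}
F. Digne and J. Michel, \textit{Groupes r\'eductifs non connexes}. Ann. Sci.
\'Ecole Norm. Sup. {\bf 27} (1994), 345--406.

\bibitem{DMR}
F. Digne, J. Michel and R. Rouquier, \textit{Cohomologie des vari\'et\'es de
Deligne--Lusztig}. Adv. Math. {\bf 209} (2007), 749--822.

\bibitem{Ge20}
M. Geck, \textit{Green functions and Glauberman degree-divisibility}. Ann. of
Math. {\bf 192} (2020), 229--249.

\bibitem{Ge26}
M. Geck, \textit{Character sheaves and Glauberman correspondence}. Preprint
(2026), arXiv:2612.10910.

\bibitem{Glau}
G. Glauberman, \textit{Correspondences of characters for relatively prime
operator groups}. Canad. J. Math. {\bf 20} (1968), 1465--1488.

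\bibitem{HaTu}
B. Hartley and A. Turull, \textit{On characters of coprime operator groups
and the Glauberman character correspondence}. J. reine angew. Math. {\bf 451}
(1994), 175--219.

\bibitem{Iw}
N. Iwahori, \textit{On the structure of a Hecke ring of a Chevalley group
over a finite field}. J. Fac. Sci. Univ. Tokyo Sect. I {\bf 10} (1964),
215--236.

\bibitem{L1}
G. Lusztig, \textit{Characters of reductive groups over a finite field}. Ann.
Math. Studies 107, Princeton Univ. Press, 1984.

\bibitem{Se}
J.-P. Serre, \textit{Lectures on $N_X(p)$}. CRC Press, Boca Raton, FL, 2012.

\end{thebibliography}
\end{document}
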